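# No inelastic collapse for the one-dimensional granular Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spatially inhomogeneous Boltzmann equation for inelastic particles on the line is globally well posed for every nonnegative integrable initial datum and every restitution coefficient in [0,1]. No smallness, moment or entropy assumption is needed. The total number of collisions is bounded in terms of the mass alone, so the inelastic collapse of the particle system does not occur in the kinetic equation. We also prove $L^p$ bounds, $L^1$ stability and propagation of smoothness, all uniformly in time, and scattering. The proof resembles the exponential weight argument that Constantin and Grayer used for the radiative Vlasov–Maxwell equations.

## 1. Introduction

### 1.1 The problem

Two particles on the line with velocities $v,u$ collide and leave with velocities

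$$v'=u+\beta(v-u),\qquad u'=v+\beta(u-v),\qquad \beta(z)=\frac{1+\alpha(|z|)}2\,z .$$

Here $\alpha:[0,\infty)\to[0,1]$ is the restitution coefficient. **Both $v'$ and $u'$ lie between $u$ and $v$.** We assume only that

$$z\mapsto z\,\alpha(z)\ \text{ is nondecreasing.}\tag{H}$$

This covers every constant $\alpha\in[0,1]$, including the sticky case $\alpha=0$. It also covers the viscoelastic law and the laws $\alpha(z)=(1+cz^\theta)^{-1}$ with $0<\theta\le1$; see [1, §2.2].

The granular Boltzmann equation for $f(t,x,v)\ge0$, with $x,v\in\mathbb R$, is

$$Df:=\partial_tf+v\,\partial_xf=Q(f,f),\qquad f(0)=f_0,\tag{1}$$

where $Q(g,h)=Q^+(g,h)-g\,Lh$ and

$$Q^+(g,h)(v)=\int|z|\,g(v+z-\beta(z))\,h(v-\beta(z))\,dz,\qquad Lh(v)=\int|v-u|\,h(u)\,du .$$

Equivalently,

$$\int Q^+(g,h)\,\psi\,dv=\iint|v-u|\,g(v)h(u)\,\psi(v')\,du\,dv.\tag{2}$$

The number of collisions up to time $T$ is

$$N_T=\frac12\int_0^T\!\!\iiint|v-u|\,f(t,x,v)f(t,x,u)\,du\,dv\,dx\,dt .$$

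For constant $0<\alpha<1$, a system of sufficiently many particles can undergo infinitely many collisions in finite time [13, 4]. This is *inelastic collapse*. The question we settle is whether solutions of (1) with large mass can break down too.

For constant $\alpha$ the problem is critical. The scalings $f\mapsto ab\,f(at/b,ax,bv)$ preserve both the equation and the mass, which plays the role of an inverse Knudsen number. Moreover, collisions contract phase space, so there is no H-theorem.

### 1.2 Previous results

Benedetto, Caglioti and Pulvirenti [5] began the study of the Cauchy problem for (1) in 1997. That work and the work of Benedetto and Pulvirenti [6] give global existence and uniqueness in two regimes (see also the accounts in [1, 9]):

* data of small mass;
* bounded data with compact velocity support, for laws $\alpha(z)=(1+cz^\theta)^{-1}$, which become elastic at small impact speed.

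The second result uses Bony's method [8] to control the entropy. Bony's functional bounds the integral of $|v-u|^2f(v)f(u)$. For constant $\alpha$ one needs the integral of $|v-u|f(v)f(u)$, so slow collisions are not controlled.

In higher dimensions, global solutions of the unforced inelastic equation are known near vacuum [1] and in a nearly elastic perturbative regime [2]. The large-data results in one space dimension in [7, 16, 17] concern the elastic equation. The surveys [15, 9] give further background. To my knowledge, no global result for (1) with large mass and constant $\alpha<1$ was known, even for $f_0\in C_c^\infty$.

### 1.3 New results

Write $g^\#(t,y,v)=g(t,y+tv,v)$. A *solution on $[0,T]$* is a function $f\ge0$ with $f_0\in L^1(\mathbb R^2)$, $N_T<\infty$, and

$$f^\#(t)=f_0+\int_0^tQ(f,f)^\#(s)\,ds\qquad(0\le t\le T).\tag{3}$$

The condition $N_T<\infty$ says exactly that the gain and loss terms are integrable. A *global solution* is a solution on every bounded interval $[0,T]$.

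**Theorem 1.** *Assume (H). Let $0\le f_0\in L^1(\mathbb R^2)$ with $\|f_0\|_1\le M$, and set $\Lambda=2(e^M-1)$. Then (1) has a global solution $f$, and it is the only solution on any interval $[0,T]$. The following statements hold, with a constant $C(M)$ that depends on $M$ only, and in particular not on $\alpha$ or $t$.*

**(a) No collapse.** *For almost every $(y,v)$,*
$$\int_0^\infty Lf(t,y+tv,v)\,dt\le\Lambda .$$
*Moreover, $2N_\infty\le M(e^\Lambda-1)$.*

**(b) No concentration.** *For $1\le p\le\infty$ and $t\ge0$, we have $\|f(t)\|_p\le C(M)\|f_0\|_p$.*

**(c) Stability.** *If $g$ is another global solution with mass at most $M$, then*
$$\sup_{t\ge0}\|f(t)-g(t)\|_1\le C(M)\|f_0-g_0\|_1 .$$

**(d) Scattering.** *The function $f^\#(t)$ converges in $L^1$ as $t\to\infty$, and $f^\#(t)\ge e^{-\Lambda}f_0$ for all $t$.*

**(e) Regularity.** *If all derivatives of $f_0$ are integrable, then each $(y,v)$-derivative of $f^\#(t)$ is bounded in $L^1\cap L^\infty$, uniformly in $t$. If $f_0\in C_c^\infty$, then $f\in C^\infty([0,\infty)\times\mathbb R^2)$ and $\sup_x\int f\,dv=O(1/t)$.*

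We also treat data of infinite mass, and in particular periodic data.

**Theorem 2.** *Assume (H). Let $0\le f_0\in L^\infty(\mathbb R^2)$ vanish for $|v|>R$. Then there is a unique $f\ge0$ that satisfies (3) for all $t\ge0$, vanishes for $|v|>R$, and is bounded on bounded time intervals. If $f_0$ is periodic in $x$, so is $f$.*

Theorem 1 has two immediate consequences.

* By (d), a cloud of finite mass keeps at least the fraction $e^{-\Lambda}$ of its kinetic energy forever, in every Galilean frame. This holds even for sticky collisions.
* Jabin and Rey [12] derive pressureless gas dynamics from $Df=\varepsilon^{-1}Q(f,f)$ as $\varepsilon\to0$. Their theorem starts from a family of unit-mass solutions in $L^\infty(0,T;L^p)$ with $p>2$. After rescaling, these are solutions of (1) with mass $1/\varepsilon$. Theorem 1 shows that they exist for every $\varepsilon$ and all data in $L^1\cap L^p$.

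We make no claim about higher dimensions, or about the quasi-elastic Vlasov model studied in [10]. Our constants are explicit but not optimized.

### 1.4 The idea

In the radiative Vlasov–Maxwell system, friction also contracts phase space, and the danger also comes from slow particles. Constantin and Grayer [11] show that $|p|^3e^{A|p|}f$ does not increase along characteristics. The growth of $f$ and the decay of the weight carry the same uncontrolled factor, the field strength, so no bound on that factor is needed. This gives unconditional bounds on *fluxes*, which are then upgraded to regularity.

Our argument is analogous, with a different weight. Our uncontrolled factor is the rate $J$ at which right-moving particles meet left-moving ones. It bounds the creation of right-movers. It is also exactly the rate at which right-movers lose the weight $e^{m}$, where $m(t,x)$ is the mass to the right of $x$. This bounds the flux through every line in space-time (Section 3), and that flux is the integrated collision frequency. A second weighted maximum principle (Section 4) then gives the $L^\infty$ and stability estimates.

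The norm in Section 2 is Tartar's [14]. Cumulative mass potentials were used for discrete velocity models by Beale [3] and Bony [8].

## 2. Preliminaries

### 2.1 Lines and crossings

Identify $(y,v)\in\mathbb R^2$ with the line $s\mapsto y+sv$. For a Borel function $0\le G\in L^1(\mathbb R^2)$, let
$$\overline G(t,x,u)=G(x-tu,u)$$
be its free flow.

Fix any line $(y,v)$. The line of slope $u\ne v$ that crosses it at time $s$ is $(y+s(v-u),u)$. This parametrization by $(s,u)$ is injective, with Jacobian $|v-u|$. Hence, for every Borel $\phi\ge0$,

$$\iint_{\mathbb R^2}|v-u|\,\overline G(s,y+sv,u)\,\phi(y+s(v-u),u)\,du\,ds=\int_{\mathbb R^2}\phi\,G .\tag{4}$$

In particular, $\int_{\mathbb R}(L\overline G)^\#ds=\|G\|_1$ on every line.

For $0<T\le\infty$, let $X_T$ be the Banach space of functions $g$ of the form
$$g^\#(t)=g(0)+\int_0^t(Dg)^\#ds,$$
with norm
$$\|g\|_{X_T}=\|g(0)\|_1+\|Dg\|_{L^1((0,T)\times\mathbb R^2)}<\infty .$$

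Set $G_g=|g(0)|+\int_0^T|Dg|^\#ds$. Then

$$|g|\le\overline{G_g},\qquad\|G_g\|_1=\|g\|_{X_T}.\tag{5}$$

Combining (2), (4) and (5) gives Tartar's estimate

$$\|Q^+(g,h)\|_{L^1((0,T)\times\mathbb R^2)},\quad\|g\,Lh\|_{L^1((0,T)\times\mathbb R^2)}\ \le\ \|g\|_{X_T}\|h\|_{X_T}.\tag{6}$$

Thus the solutions on $[0,T]$ are exactly the nonnegative $f\in X_T$ with $Df=Q(f,f)$. They conserve mass and satisfy $\|f\|_{X_T}\le\|f_0\|_1+4N_T$.

### 2.2 Local theory

**Lemma 3.** *Let $0\le f_0\in L^\infty$ vanish for $|v|>R$. On a maximal interval $[0,T^*)$ there is a unique $f\ge0$ that satisfies (3), vanishes for $|v|>R$, and is bounded on compact time intervals. If $T^*<\infty$, then $\|f(t)\|_\infty$ is unbounded as $t\to T^*$. Moreover:*

1. *If two such data agree for $|x-x_0|\le r$, the solutions agree for $|x-x_0|\le r-Rt$ as long as both exist.*
2. *If $f_0$ vanishes for $|x|>r$, then $f$ vanishes for $|x-tv|>r$.*
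3. *If $f_0\in C_c^\infty$, then $f$ is smooth on $[0,T^*)\times\mathbb R^2$.*

*Proof.* Suppose $g,h$ are supported in an interval of velocities contained in $[-R,R]$. Since $v'$ lies between $u$ and $v$, the function $Q(g,h)$ is supported in the same interval. Also, at each $(t,x)$,

$$\|Q(g,h)\|_{L^\infty_v}\le6R^2\|g\|_{L^\infty_v}\|h\|_{L^\infty_v}.\tag{7}$$

Put $\kappa=4R^2\|f_0\|_\infty$ and rewrite (3) as
$$f^\#(t)=e^{-\kappa t}f_0+\int_0^te^{-\kappa(t-s)}\big[Q^+(f,f)+(\kappa-Lf)f\big]^\#ds .$$
Consider the functions $0\le f\le2\|f_0\|_\infty$ supported in $|v|\le R$. For these, $Lf\le\kappa$ when $|v|\le R$. So the right side defines a contraction of this set on a time interval of length $c/(R^2\|f_0\|_\infty)$. This gives existence, positivity and the continuation criterion.

Uniqueness and statement 1 follow from (7) and Gronwall's inequality. For statement 2, note that at fixed $(t,x)$ the conditions $|v|\le R$ and $|x-tv|\le r$ define an interval of velocities. The iteration therefore preserves them.

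Finally, $Q$ commutes with translations in $x$ and $v$, so $\partial_x$ and $\partial_v$ act on it by the Leibniz rule. Hence the iteration also converges in $C^j_{x,v}$ for a short time, and
$$\|Q(f,f)\|_{C^j}\le C_{j,R}\big(\|f\|_\infty\|f\|_{C^j}+\|f\|_{C^{j-1}}^2\big).$$
By Gronwall's inequality and induction on $j$, all these norms stay finite on $[0,T^*)$. Regularity in $t$ follows from the equation. ∎

## 3. The flux bound

**Proposition 4.** *Let $f$ be a smooth solution on $[0,T]$ with compact support and mass at most $M$. Then on every line*

$$\int_0^TLf(t,y+tv,v)\,dt\le\Lambda=2(e^M-1).\tag{8}$$

*Furthermore,*

$$f^\#(t)\ge e^{-\Lambda}f_0,\qquad2N_T\le M(e^\Lambda-1),\qquad\|f\|_{X_T}\le2Me^\Lambda.\tag{9}$$

*Proof.* Equation (1) is invariant under translations and Galilean changes of frame. So it suffices to prove (8) for the line $(y,v)=(0,0)$. Define
$$\rho_\pm(t,x)=\int_{\pm v>0}f\,dv,\qquad j_\pm(t,x)=\int_{\pm v>0}|v|\,f\,dv .$$
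Then $Lf(t,0,0)=j_+(t,0)+j_-(t,0)$.

Let $\chi$ be the indicator function of $(0,\infty)$. By (1), (2) and symmetrization,
$$\partial_t\rho_++\partial_xj_+=q:=\iint_{v>u}(v-u)f(v)f(u)\big[\chi(v')+\chi(u')-\chi(v)-\chi(u)\big]\,du\,dv .$$
If $u$ and $v$ have the same sign, then so do $u'$ and $v'$, and the bracket vanishes. If $v>0>u$, the bracket is at most $1$. Therefore

$$q\le J:=\iint_{v>0>u}(v-u)f(v)f(u)\,du\,dv=j_+\rho_-+j_-\rho_+ .$$

Let $m(t,x)=\int_x^\infty(\rho_++\rho_-)\,dx'$, so that $0\le m\le M$. Conservation of mass gives
$$\partial_xm=-(\rho_++\rho_-),\qquad\partial_tm=j_+-j_- .$$
Consequently,

$$\begin{aligned}\partial_t(e^m\rho_+)+\partial_x(e^mj_+)&=e^m\big[q+\rho_+(j_+-j_-)-j_+(\rho_++\rho_-)\big]\\&=e^m(q-J)\le0 .\end{aligned}\tag{10}$$

Integrate (10) over $0<t<T$ and $x<0$. Since $e^m\ge1$ and $\rho_+\le-\partial_xm$,
$$\int_0^Tj_+(t,0)\,dt\le\int_{-\infty}^0(e^m\rho_+)(0,x)\,dx\le-\int_{\mathbb R}\partial_xe^{m(0,x)}\,dx\le e^M-1 .$$
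The reflection $(x,v)\mapsto(-x,-v)$ preserves (1) and gives the same bound for $j_-$. This proves (8).

Now put $\lambda(t,y,v)=\int_0^t(Lf)^\#ds$, which lies in $[0,\Lambda]$. Duhamel's formula gives
$$\begin{aligned}f^\#(t)&=e^{-\lambda(t)}f_0+\int_0^te^{\lambda(s)-\lambda(t)}Q^+(f,f)^\#\,ds\\&\ge e^{-\Lambda}\Big(f_0+\int_0^tQ^+(f,f)^\#\,ds\Big).\end{aligned}$$
This contains the first claim of (9). Integrating in $(y,v)$ at $t=T$ and using conservation of mass, we get
$$\|f_0\|_1\ge e^{-\Lambda}\big(\|f_0\|_1+2N_T\big).$$
This gives the second claim. The third follows from $\|f\|_{X_T}\le M+4N_T$. ∎

By (5) and (9), the solution lies below a free flow of mass at most $2Me^\Lambda$. This mass is large, so (6) does not yield a contraction. The next section overcomes this.

## 4. A Gronwall lemma for transmitted particles

With our labelling, a particle never bounces off its collision partner: $v'-u$ has the same sign as $v-u$. This alone limits the amplification that a free background of finite mass can produce.

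**Lemma 5.** *Let $G\ge0$ be Borel with $\|G\|_1\le\mu$, where $\mu>0$. Let $w=w(s,x,v,u)$ be a Borel function such that*

$$(w-u)(v-u)\ge0.\tag{11}$$

*Let $H\ge0$, and let $h\ge0$ be a bounded Borel function on $[0,T]\times\mathbb R^2$. Suppose that at every point*

$$h^\#(t,y,v)\le H+\int_0^t\!\!\int|v-u|\,\Big[\overline G(s,x,u)\,h\big(s,x,w(s,x,v,u)\big)\Big]_{x=y+sv}\,du\,ds.\tag{12}$$

*Then $h\le\Gamma(\mu)H$, where*
$$\Gamma(\mu)=\big(2(1+\mu)e^{4\mu}\big)^{\lceil144\mu^2e^{8\mu}\rceil}.$$

*Proof.* Let $\nu=G\,dy\,dv$, viewed as a measure on lines. For a line $\zeta=(y,v)$ write $\zeta(t)=y+tv$. Set $\eta=e^{-4\mu}/12$.

**Step 1: intervals with few crossings.** Consider the $\nu\otimes\nu$-measure of the pairs of lines that cross during $[0,t]$. It is nondecreasing in $t$ and at most $\mu^2$. It is continuous, because the pairs that meet at one given time form a Lebesgue null set. We can therefore divide $[0,T]$ into at most $\lceil\mu^2/\eta^2\rceil$ intervals $I$, each satisfying

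$$(\nu\otimes\nu)\{\text{pairs that cross during }I\}\le\eta^2.\tag{13}$$

Fix one such interval $I=[t_0,t_1]$. Suppose (12) holds for $t\in I$ with lower limit of integration $t_0$ and with some constant $H'$ in place of $H$. We claim that

$$h\le2e^{4\mu}H'\quad\text{on }I\times\mathbb R^2.\tag{14}$$

**Step 2: each line is crossed essentially from one side only.** For $t\in I$ and any line $\zeta$, define
$$\begin{aligned}a(t,\zeta)&=\nu\{\xi:\ \xi(t_0)>\zeta(t_0),\ \xi(t)<\zeta(t)\},\\ b(t,\zeta)&=\nu\{\xi:\ \xi(t_0)<\zeta(t_0),\ \xi(t)>\zeta(t)\}.\end{aligned}$$
Thus $a$ is the mass that $\zeta$ has overtaken, and $b$ is the mass that has overtaken $\zeta$. By (4), both are absolutely continuous in $t$. If $\zeta$ has slope $v$, then
$$\partial_ta=\int(v-u)_+\overline G(t,\zeta(t),u)\,du,\qquad\partial_tb=\int(u-v)_+\overline G(t,\zeta(t),u)\,du .$$

Every line counted in $a$ crosses every line counted in $b$ during $I$. So $ab\le\eta^2$ by (13). Hence the two sets
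$$\Omega_+=\{(t,\zeta):b(t,\zeta)\le\eta\},\qquad\Omega_-=\{(t,\zeta):a(t,\zeta)\le\eta\}$$
cover $I\times\mathbb R^2$.

Call a line $\xi$ *good* if $a(t_1,\xi)+b(t_1,\xi)\le\eta$, and *bad* otherwise. By (13) and Markov's inequality, the bad lines have $\nu$-measure at most $\eta$.

Let $\xi$ be a good line of slope $u$, and let $s\in I$. Let $\zeta'$ be a line through $(s,\xi(s))$ with slope at least $u$. Then $\zeta'(t_0)\le\xi(t_0)$ and $\zeta'(s)=\xi(s)$, so $b(s,\zeta')\le b(s,\xi)\le\eta$. That is,

$$(s,\zeta')\in\Omega_+.\tag{15}$$

**Step 3: a weighted maximum principle.** Define
$$\sigma_+(t,x)=\nu\{\xi:\xi(t)<x\},\qquad\sigma_-(t,x)=\nu\{\xi:\xi(t)>x\},$$
$$A_\pm=\sup_{(t,\zeta)\in\Omega_\pm}e^{-4\sigma_\pm(t,\zeta(t))}\,h^\#(t,\zeta),\qquad A=\max(A_+,A_-).$$
Then $A<\infty$, and $h\le e^{4\mu}A$ on $I\times\mathbb R^2$.

Fix $(t,\zeta)\in\Omega_+$, where $\zeta$ has slope $v$, and write $\sigma(s)=\sigma_+(s,\zeta(s))$. Then
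$$\sigma(s)=\sigma(t_0)+a(s,\zeta)-b(s,\zeta).$$
By (4), the integral in (12) is an integral against $\nu$ over the lines $\xi$ that cross $\zeta$ during $[t_0,t]$. We split these lines into three classes, according to their slope $u$.

* Lines with $u>v$ have total mass $b(t,\zeta)\le\eta$. They contribute at most $\eta e^{4\mu}A$.
* Bad lines with $u<v$ also contribute at most $\eta e^{4\mu}A$.
* For good lines with $u<v$, condition (11) gives $w\ge u$. By (15), $h(s,\zeta(s),w)\le Ae^{4\sigma(s)}$.

The third class therefore contributes at most
$$A\int_{t_0}^te^{4\sigma}\,\partial_sa\,ds=A\int_{t_0}^te^{4\sigma}(\sigma'+\partial_sb)\,ds\le\tfrac14Ae^{4\sigma(t)}+\eta e^{4\mu}A .$$
Add the three contributions and multiply by $e^{-4\sigma(t)}\le1$. Taking the supremum over $\Omega_+$ gives
$$A_+\le H'+\big(\tfrac14+3\eta e^{4\mu}\big)A=H'+\tfrac12A .$$

The reflection $(x,v)\mapsto(-x,-v)$ preserves the form of (11) and (12). It exchanges $a$ with $b$, and $\sigma_+$ with $\sigma_-$. So the same bound holds for $A_-$. Hence $A\le2H'$, which proves (14).

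**Step 4: iteration.** Let $S=\max\big(H,\sup_{[0,t_0]\times\mathbb R^2}h\big)$. On the first interval, $S=H$. By (4), the part of the integral in (12) with $s\le t_0$ is at most $\mu S$. So we may take $H'=(1+\mu)S$. By (14), each interval multiplies $S$ by at most $2(1+\mu)e^{4\mu}$. The number of intervals is at most $\lceil144\mu^2e^{8\mu}\rceil$. ∎

## 5. Pointwise bounds and stability

We apply Lemma 5 once forward in time and once backward.

**Proposition 6.** *Under the assumptions of Proposition 4,*
$$\|f(t)\|_\infty\le\Gamma(8Me^\Lambda)\,\|f_0\|_\infty\qquad(0\le t\le T).$$

*Proof.* By (H), the odd function $\beta$ satisfies
$$\beta(z_2)-\beta(z_1)\ge\tfrac12(z_2-z_1)\qquad\text{for }z_2\ge z_1 .$$
So its generalized inverse $\gamma(r)=\sup\{z:\beta(z)\le r\}$ is nondecreasing and 2-Lipschitz, with $\gamma(0)=0$ and $\gamma(\beta(z))=z$.

For a Borel set $E$ we have $\beta^{-1}(E)\subset\gamma(E)$, so $|\beta^{-1}(E)|\le2|E|$. Hence $\int\phi(\beta(z))\,dz\le2\int\phi(r)\,dr$ for every Borel $\phi\ge0$. Use this together with $|z|\le2|\beta(z)|$ in the definition of $Q^+$, and set $u=v-r$. We obtain
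$$Q^+(f,f)(v)\le4\int|v-u|\,f(u)\,f\big(u+\gamma(v-u)\big)\,du .$$

Now drop the loss term in (3), and bound $f(u)$ by $\overline{G_f}(u)$. This bound holds everywhere because $f$ is smooth. The result is (12) with
$$h=f,\qquad H=\|f_0\|_\infty,\qquad G=4G_f,\qquad w=u+\gamma(v-u).$$
Condition (11) holds, and $\|G\|_1\le8Me^\Lambda$ by (9). Lemma 5 gives the claim. ∎

**Proposition 7.** *Let $T<\infty$, and let $f,g,k\in X_T$ with $\|f\|_{X_T}+\|g\|_{X_T}\le B$. Suppose that*
$$Dk=Q(k,f)+Q(g,k)+S,\qquad S\in L^1((0,T)\times\mathbb R^2).$$
*Then*
$$\|k\|_{X_T}\le\big(1+\Gamma(8B)\big)\big(\|k(0)\|_1+\|S\|_{L^1}\big).$$

*Proof.* Let $G$ be a Borel representative of $G_f+G_g$, so that $\|G\|_1\le B$. Define the positive linear operator
$$P\phi=Q^+(\phi,\overline G)+Q^+(\overline G,\phi)+\phi\,L\overline G+\overline G\,L\phi .$$
By (5), $|Dk|\le P|k|+|S|$ almost everywhere. By (5) and (6), $P|k|$ is integrable. By (2), the adjoint of $P$ in the velocity variable is
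$$P^*W(v)=\int|v-u|\,\overline G(u)\,\big[W(v')+W(u')+W(v)+W(u)\big]\,du .$$

We construct a bounded weight $W$. Set $W_0=1$ and
$$W_{n+1}^\#(t)=1+2\int_t^T(P^*W_n)^\#\,ds .$$
By (4) and induction, each $W_n$ is a bounded Borel function, and $W_n\le W_{n+1}$. Therefore
$$W_n^\#(t)\le1+2\int_t^T(P^*W_n)^\#\,ds .$$

Let $w(s,x,v,u)$ be the first of the four velocities $v',u',v,u$ at which $W_n(s,x,\cdot)$ is largest. The function $w$ is Borel. It lies between $u$ and $v$, so it satisfies (11). The bracket in $P^*W_n$ is at most $4W_n(w)$.

The time reversal $(t,x,v)\mapsto(T-t,x,-v)$ preserves (11), and it maps free flows to free flows of the same mass. So Lemma 5 applies to the reversed function, with $H=1$ and $\mu=8B$. It gives $W_n\le\Gamma(8B)$. By monotone convergence, $W=\lim W_n$ satisfies
$$1\le W\le\Gamma(8B),\qquad W^\#(t)=1+2\int_t^T(P^*W)^\#\,ds .$$

On almost every line, $(W|k|)^\#$ is absolutely continuous, and
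$$\partial_t(W|k|)^\#\le\big(W\,P|k|+W|S|-2|k|\,P^*W\big)^\# .$$
Integrate over $(0,T)\times\mathbb R^2$, and use $\int|k|\,P^*W=\int W\,P|k|<\infty$. This gives
$$\big\|P|k|\big\|_{L^1}\le\int W\,P|k|\le\Gamma(8B)\big(\|k(0)\|_1+\|S\|_{L^1}\big).$$
Since $\|k\|_{X_T}\le\|k(0)\|_1+\|P|k|\|_{L^1}+\|S\|_{L^1}$, the claim follows. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

We may assume $M>0$. Set $C=C(M)=1+\Gamma(32Me^\Lambda)$.

**Uniqueness.** The difference $k=f-g$ of two solutions on $[0,T]$ satisfies
$$Dk=Q(k,f)+Q(g,k).$$
If $k(0)=0$, then $k=0$ by Proposition 7.

**Smooth data.** Let $0\le f_0\in C_c^\infty$. Lemma 3 gives a smooth solution that has compact support on each $[0,T]$ with $T<T^*$. The bound of Proposition 6 does not depend on $T$, so $T^*=\infty$. By (9), $\|f\|_{X_\infty}\le2Me^\Lambda$.

For two such solutions of mass at most $M$, apply Proposition 7 with $B=4Me^\Lambda$ and let $T\to\infty$. This gives

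$$\|f-g\|_{X_\infty}\le C\,\|f_0-g_0\|_1.\tag{16}$$

**General data.** By truncation and mollification, choose $0\le f_0^n\in C_c^\infty$ such that
$$f_0^n\to f_0\ \text{in }L^1,\qquad\|f_0^n\|_1\le M,\qquad\|f_0^n\|_\infty\le\|f_0\|_\infty .$$
By (16), the corresponding solutions $f^n$ converge in $X_\infty$ to some $f\ge0$. By (6), $f$ is a global solution with datum $f_0$.

**Parts (a), (c) and (d).** Estimates (9) and (16) pass to the limit. This gives the bound on $N_\infty$ and the lower bound in (d). It also gives (c), since $\|k(t)\|_1\le\|k\|_{X_\infty}$. The convergence in (d) holds because $Df\in L^1((0,\infty)\times\mathbb R^2)$.

By (4) and (5), on almost every line we have
$$\int_0^\infty(L|f-f^n|)^\#\,dt\le\|f-f^n\|_{X_\infty}\to0 .$$
So (8) also passes to the limit, which completes (a).

**Part (b).** The case $p=1$ is conservation of mass. The case $p=\infty$ follows from Proposition 6 applied to $f^n$.

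For $1<p<\infty$ and $\lambda>0$, let $f^\lambda$ be the solution with datum $\min(f_0,\lambda)$. Then $f^\lambda\le C\lambda$, so (c) gives
$$\int(f(t)-C\lambda)_+\le\|f(t)-f^\lambda(t)\|_1\le C\int(f_0-\lambda)_+ .$$
Multiply by $p(p-1)\lambda^{p-2}$ and integrate over $\lambda>0$. The result is
$$C^{1-p}\|f(t)\|_p^p\le C\|f_0\|_p^p,$$
which is (b).

**Part (e).** First let $f_0\in C_c^\infty$. Then $f$ is smooth. By statement 2 of Lemma 3, $\int f\,dv\le2r\|f(t)\|_\infty/t$, which gives the decay of the density.

The vector fields $Z_1=\partial_x$ and $Z_2=t\partial_x+\partial_v$ act on $f^\#$ as $\partial_y$ and $\partial_v$. They commute with $D$ and act on $Q$ by the Leibniz rule. For a multi-index $\ell\neq0$, the function $k=Z^\ell f$ therefore satisfies
$$Dk=Q(k,f)+Q(f,k)+\sum_{\substack{i\le\ell\\ i\ne0,\ell}}\binom{\ell}{i}Q(Z^if,Z^{\ell-i}f).$$

By (6), Proposition 7 and induction on $|\ell|$, the norm $\|Z^\ell f\|_{X_T}$ is bounded in terms of $\ell$ and $\|f_0\|_{W^{|\ell|,1}}$, independently of $T$. This gives the uniform $L^1$ bounds on the derivatives of $f^\#$. The $L^\infty$ bounds follow from $\|F\|_\infty\le\|\partial_y\partial_vF\|_1$.

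Now suppose that all derivatives of $f_0$ are integrable. Its smooth truncations converge to it in $L^1$ and are bounded in every $W^{j,1}$. The bounds above pass to the limit by (c), the Arzelà–Ascoli theorem and Fatou's lemma. ∎

### Proof of Theorem 2

Let $f$ be given by Lemma 3, and suppose that $T^*<\infty$. Fix $x_0\in\mathbb R$ and set
$$g_0=f_0\,\mathbf 1_{\{|x-x_0|\le RT^*+1\}}.$$
The mass of $g_0$ is at most $M=4R(RT^*+1)\|f_0\|_\infty$, which does not depend on $x_0$.

Let $g$ be the function that Lemma 3 associates with $g_0$. On compact subintervals of its lifespan, $g$ is bounded and has compact support. So it is a solution in the sense of Theorem 1, and by uniqueness and part (b),
$$g\le C(M)\|f_0\|_\infty .$$
In particular, $g$ is global.

By statement 1 of Lemma 3, $f=g$ for $|x-x_0|\le1$ and $t<T^*$. Since $x_0$ is arbitrary, $f$ is bounded on $[0,T^*)\times\mathbb R^2$. This contradicts the continuation criterion, so $T^*=\infty$. Uniqueness is part of Lemma 3, and periodicity follows from uniqueness. ∎

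## References

1. R. J. Alonso, *Existence of global solutions to the Cauchy problem for the inelastic Boltzmann equation with near-vacuum data*, Indiana Univ. Math. J. 58 (2009); arXiv:0804.1606.
2. R. J. Alonso, B. Lods, I. Tristani, *Fluid dynamic limit of Boltzmann equation for granular hard-spheres in a nearly elastic regime*, arXiv:2008.05173.
3. J. T. Beale, *Large-time behavior of discrete velocity Boltzmann equations*, Comm. Math. Phys. 106 (1986), 659–678.
4. D. Benedetto, E. Caglioti, *The collapse phenomenon in one-dimensional inelastic point particle systems*, Physica D 132 (1999), 457–475.
5. D. Benedetto, E. Caglioti, M. Pulvirenti, *A one dimensional Boltzmann equation with inelastic collisions*, Rend. Sem. Mat. Fis. Milano 67 (1997), 169–179.
6. D. Benedetto, M. Pulvirenti, *On the one-dimensional Boltzmann equation for granular flows*, ESAIM: M2AN 35 (2001), 899–905.
7. A. Biryuk, W. Craig, V. Panferov, *Strong solutions of the Boltzmann equation in one spatial dimension*, C. R. Math. Acad. Sci. Paris 342 (2006), 843–848.
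8. J.-M. Bony, *Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann en dimension 1 d'espace*, Journées Équations aux Dérivées Partielles, Saint-Jean-de-Monts, 1987.
9. J. A. Carrillo, J. Hu, Z. Ma, T. Rey, *Recent development in kinetic theory of granular materials: analysis and numerical methods*, arXiv:2001.11206.
10. J. A. Carrillo, R. Shu, L. Wang, W. Xu, *To blow-up or not to blow-up for a granular kinetic equation*, arXiv:2403.12735.
11. P. Constantin, H. Grayer II, *Radiative Vlasov–Maxwell equations*, arXiv preprint, April 2025.
12. P.-E. Jabin, T. Rey, *Hydrodynamic limit of granular gases to pressureless Euler in dimension 1*, arXiv:1602.09103.
13. S. McNamara, W. R. Young, *Inelastic collapse and clumping in a one-dimensional granular medium*, Phys. Fluids A 4 (1992), 496–504.
14. L. Tartar, *Some existence theorems for semilinear hyperbolic systems in one space variable*, MRC Technical Summary Report 2164, University of Wisconsin, 1980.
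15. C. Villani, *Mathematics of granular materials*, J. Stat. Phys. 124 (2006), 781–822.
16. D. Wynter, *Global well-posedness and large data estimates for the 1D Boltzmann equation*, arXiv:2305.07626.
17. *Unconditional pointwise bounds for the hard-sphere Boltzmann equation in space dimension one*, arXiv:2612.02164.
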